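\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\EPP}{Erd\H{o}s-P\'osa property}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
\begin{minipage}[c]{0.85\textwidth}\em #2\end{minipage}\end{equation}}

\title{Allowable $A$-paths and the linear \EPP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulmer, and independently Thomas and Yoo, determined the Abelian groups for which zero $A$-paths have the \EPP. We show that the property always comes with a linear hitting set function. More generally, we consider $A$-paths whose weights avoid boundedly many values in each of boundedly many, possibly infinite, Abelian groups. We characterize when they have the \EPP, and obtain a linear bound whenever they do.

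A theorem on walls, proved along the way, implies that these paths always have the half-integral \EPP. Together, the two results settle a conjecture of Kwon and Yoo.
\end{abstract}

\section{Introduction}
By Menger's theorem, a graph has either $k$ disjoint paths between two given vertex sets or at most $k-1$ vertices that meet all such paths. Gallai \cite{Gal} proved the same, with $2k-2$ vertices, for \emph{$A$-paths}, the non-trivial paths that meet a set $A$ exactly in their ends. A class of paths has the \emph{\EPP}, with \emph{hitting set function} $f$, if every graph contains either $k$ disjoint members of the class or at most $f(k)$ vertices that meet all its members.

Now label the edges with elements of an Abelian group $\Gamma$, and let the \emph{weight} of a path be the sum of its labels. Wollan \cite{Wol} proved that non-zero $A$-paths have the \EPP\ with $f(k)=50k^4$. For zero $A$-paths, the groups $\Z_2$ and $\Z_4$ were treated in \cite{BHJ} and \cite{BU}. Ulmer \cite{Ulm} and Thomas and Yoo \cite{TY} then showed that the property holds exactly if $\Gamma$ is finite and $0\in 2x+\gen y$ for all $x$ and all $y\ne0$. A linear function is known for $\Z_2^n$ \cite{BHJ,TY}, but the functions obtained for $\Z_4$ and for $\Z_p$, with $p$ an odd prime, grow at least exponentially.

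Given $\Lambda\subseteq\Gamma$, call an $A$-path \emph{allowable} if its weight lies in $\Lambda$. For finite $\Gamma$, Kwon and Yoo \cite{KY} proved that the two conditions below characterize the \EPP\ of allowable paths. They conjectured that this extends to certain sets in infinite groups. We prove their conjecture, with a bound of the best possible order in $k$.

\begin{restatable}{theorem}{mainThm}\label{main}
For all $m,\omega$ there is a $c$ such that the following holds. Let $\Gamma=\Gamma_1\times\dots\times\Gamma_m$ be Abelian and let $\Lambda=\prod_i(\Gamma_i\setminus\Omega_i)$, where $|\Omega_i|\le\omega$. The allowable $A$-paths have the \EPP\ if and only if for all $a,b,g\in\Gamma$:
\begin{enumerate}[\rm(EP1)]
\item if $a+b+g\in\Lambda$, then $a+b\in\Lambda$ or one of $2a+\gen g$, $2b+\gen g$ meets $\Lambda$;
\item if $2a+b+g\in\Lambda$, then one of $2a+\gen b$, $2a+\gen g$ meets $\Lambda$.
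\end{enumerate}
In that case $f(k)=ck$ is a hitting set function.
\end{restatable}

With $m=1$ this covers every subset of a finite group. It also improves Wollan's bound.

\begin{corollary}\label{cor}
If the $A$-paths of a fixed weight in an Abelian group have the \EPP, then they have a linear hitting set function. This applies to the lengths $0$ modulo $4$ and $d$ modulo a prime. Non-zero $A$-paths have a linear hitting set function that does not depend on the group.
\end{corollary}

The idea of the proof is to pack allowable \emph{walks} first. We call them units. If there is no small hitting set, we find many disjoint units that turn around only at well-connected vertices, and we join these units by trees. Locally, the resulting structure either branches like a tree or contains a large wall. In the first case a reflection argument yields an allowable path. In the second case we use the next theorem, whose terms are defined in Section~\ref{prelim}. It does not need (EP1) or (EP2). A \emph{half-integral packing} is a set of paths such that no vertex lies in three of them.

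\begin{restatable}{theorem}{wallThm}\label{wall}
Let $\Lambda$ be as in Theorem~\ref{main}. For every $k$ there is an $n=n(m,\omega,k)$ such that if $G-A$ contains a wall $W$ of size $n$, then either
\begin{itemize}
\item $G$ has a half-integral packing of $k$ allowable paths, or
\item there are a vertex set $Z$ and a subwall $W'$ of $W$ of size greater than $|Z|+2$ such that no unit in $G-Z$ has all its junctions at anchors of $G-Z$ with respect to the branch vertices of $W'$.
\end{itemize}
\end{restatable}

This yields the other half of the conjecture \cite[Conjecture 1.2]{KY}, first asked as a question by Gollin et al.\ \cite[Question 1]{GHKKO}. It was known for finite groups \cite{KY}; see also \cite{CGH}.

\begin{theorem}\label{half}
Let $\Lambda$ be as in Theorem~\ref{main}. There is a function $f$, depending only on $m$ and $\omega$, such that every graph has a half-integral packing of $k$ allowable paths or at most $f(k)$ vertices that meet all allowable paths.
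\end{theorem}

\section{Preliminaries}\label{prelim}
Graphs are finite and loopless, and may have parallel edges. Fix $\Gamma$ and $\Lambda\ne\emptyset$ as in Theorem~\ref{main}, a graph $G$ with labelling $\gamma$, and $A\subseteq V(G)$. Constants may depend on $m$ and $\omega$. We write $\nu$ for the maximum number of disjoint allowable paths and $\tau$ for the minimum size of a set meeting all allowable paths. \emph{Shifting} by $g$ at a vertex adds $g$ to the labels of all incident edges.

\subsection{Groups}
In analogy with the Zariski topology, call a subset of $\Gamma$ \emph{closed} if it is an intersection of translates of $\Gamma\setminus\Lambda$; this includes $\Gamma$ itself. Let $\cl S$ be the smallest closed set containing $S$. Closure commutes with translation, so $\cl S+\cl T\subseteq\cl(S+T)$. We will often use that \emph{if $\cl S$ meets $\Lambda$, then so does $S$}. For closed $S$, let $\dim S$ be the largest size of a chain of closed subsets of $S$.

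\begin{lemma}\label{closed}
There is a constant $h$ with $\dim\Gamma\le h$. If $S\neq\emptyset$ is closed, then its \emph{stabilizer} $\{x:S+x\subseteq S\}$ is a closed subgroup. The closure of a subgroup is a subgroup.
\end{lemma}
\begin{proof}
Given closed sets $S_0\subsetneq S_1\subsetneq\cdots$, choose $x_i\in S_i$ and $y_i$ such that $x_i+y_i\in\Lambda$ and $S_{i-1}+y_i$ misses $\Lambda$. The complement of $\Lambda$ is a union of at most $m\omega$ cosets. Colour each pair $i<j$ by one of them that contains $x_i+y_j$. If the chain is long, Ramsey's theorem gives a monochromatic triple $i<j<l$. Then $x_j+y_j=(x_i+y_j)-(x_i+y_l)+(x_j+y_l)$ lies in the same coset, a contradiction.

As $\dim(S+x)=\dim S$, the inclusion $S+x\subseteq S$ forces equality. So the stabilizer $\bigcap_{s\in S}(S-s)$ is a closed subgroup. The closure of a subgroup equals its own stabilizer.
\end{proof}

A set $D$ \emph{generates $\Delta$ over} a subgroup $\Delta_0$ if $\Delta=\cl\gen{\Delta_0\cup D}$.

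\begin{lemma}\label{sums}
Let each of $D_1,\dots,D_h$ generate $\Delta$ over $\Delta_0$. One can successively choose at most one element from each $D_j$ so that the set $T$ of subset sums of the chosen elements satisfies $\cl(\Delta_0+T)=\Delta$. The set $D_j$ may depend on the earlier choices.
\end{lemma}
\begin{proof}
Let $S=\cl(\Delta_0+T)$ for the choices made so far. If $D_j$ stabilizes $S$, then so does $\Delta$, and $S=\Delta$. Otherwise some element of $D_j$ increases $\dim S$.
\end{proof}

For $a$ with $2a\notin\Lambda$, let $K_a=\{g:(2a+\gen g)\cap\Lambda=\emptyset\}$. We call $C_a=2a+K_a$ the \emph{class} of $a$.

\begin{lemma}\label{classes}
Assume {\rm(EP1)} and {\rm(EP2)}, and let $2a,2b\notin\Lambda$.
\begin{enumerate}[\rm(i)]
\item $K_a$ is a subgroup, and $2b\in C_a$ implies $C_b=C_a$.
\item There are at most $\omega$ classes, and one subgroup is contained in every $K_a$ with index at most $\omega$.
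\item If $2g\notin K_a$, then $2a+2ng\in\Lambda$ for some $n\ge0$.
\item The coset $a+b+(K_a\cap K_b)$ lies in $\Lambda$ or misses $\Lambda$.
\item If $2g\in K_a$ and $g\notin K_a$, then $2a+g\in\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $g,g'\in K_a$, apply (EP2) to $ng$ and $ng'$ to see that $g+g'\in K_a$. If $2b\in C_a$, then $K_a\subseteq K_b$. Hence $2a\in C_b$, and equality follows.

(ii) Let $H_i$ be the kernel of the projection to $\Gamma_i$. If $2a_i\in\Omega_i$, then $H_i\subseteq K_a$. If two of the sets $\Omega_i\cap2\Gamma_i$ were non-empty, some $K_a$ would be all of $\Gamma$, although $\Lambda\neq\emptyset$. So the same $H_i$ serves for all $a$. At most $\omega$ of its cosets miss $\Lambda$.

(iii) The closure of $\{2a+2ng:n\ge0\}$ is stabilized by $2g$, so it contains $2a+\gen{2g}$ and meets $\Lambda$.

(iv) If $g,g'\in K_a\cap K_b$ and $a+b+g\in\Lambda$, then (EP1) for $a+g'$, $b$, $g-g'$ gives $a+b+g'\in\Lambda$.

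(v) We have $K_{a+g}=K_a$, and $2a+ng\in\Lambda$ for some odd $n$. Apply (iv) with $b=a+g$.
\end{proof}

\subsection{Paths}
\begin{theorem}[Wollan \cite{Wol}]\label{Wollan}
In a graph labelled by an Abelian group there are either $q$ disjoint non-zero $U$-paths or at most $50q^4$ vertices that meet all of them.
\end{theorem}

\begin{theorem}[Chudnovsky et al.\ \cite{CGG}]\label{CGG}
Let $F$ be labelled by a group in which $2x=0$ for all $x$, and let $T\subseteq V(F)$. The maximum number of disjoint non-zero $T$-paths is the minimum of
\[|X|+\sum_K\lfloor |T'\cap V(K)|/2\rfloor .\]
The minimum ranges over all labellings obtained by shifting outside $T$ and all $X,T'$ with $T\setminus X\subseteq T'\subseteq V(F)\setminus X$. The sum ranges over the components $K$ of $F-X$ after deleting the zero edges inside $T'$. Moreover, if there are no $q$ disjoint non-zero $T$-paths, then $2q-2$ vertices meet all of them.
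\end{theorem}

The last sentence includes the theorem of Mader: the same bound holds for paths between different parts of a partition of $T$. Part (i) of the next lemma is an augmentation property in the spirit of \cite{CCG}.

\begin{lemma}\label{two}
Let $F$ and $T$ be as in Theorem~\ref{CGG}.
\begin{enumerate}[\rm(i)]
\item Let $T_0$ be the set of ends of $j$ disjoint non-zero $T$-paths. If there are $j+1$ disjoint non-zero $T$-paths, they can be chosen to cover $T_0$.
\item If there is no non-zero $T$-path, then there are a set $F^\circ\supseteq T$, the \emph{core}, and a function $\psi$ on $F^\circ$ that vanishes on $T$, such that each edge $uv$ inside $F^\circ$ has label $\psi(u)+\psi(v)$ and each component of $F-F^\circ$ has at most one neighbour.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $T_1=T\setminus T_0$ and $n=|T_1|$. Add to $T$ a set $N$ of $n-2$ new vertices, joined to all of $T_1$ by non-zero edges. It suffices to find $j+n-1$ disjoint non-zero paths, since these cover $T\cup N$. The expression in Theorem~\ref{CGG} is at least $(n-2)+(j+1)$ if $N\subseteq X$, and at least $n+j$ if $T_1\subseteq X$. Otherwise $(N\cup T_1)\setminus X$ lies in one component. With $x=|X\cap(N\cup T_1)|$, the expression is then at least $j+x+\lfloor(2n-2-x)/2\rfloor\ge j+n-1$.

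(ii) Join a new vertex to $T$ by zero edges, and let $F^\circ$ consist of the other vertices of the blocks containing it. The cycles through the new vertex are zero, and they generate the cycle spaces of these blocks.
\end{proof}

Let $U\subseteq V(G)\setminus A$. A \emph{fan} from $v$ to $U$ consists of three paths from $v$ to $U$ that pairwise share only $v$. Following \cite{Ulm}, a vertex is an \emph{anchor} if it lies in $U$ or has a fan to $U$ in $G-A$. Equivalently, no two other vertices separate it from $U$ in $G-A$. Anchors of a subgraph $G'$ are taken with respect to $U\cap V(G')$, so they are anchors of $G$ as well.

A \emph{bridge} is a component of $G-A$ after deleting the anchors. A \emph{link} is a path in $G-A$ between two anchors. A \emph{leg} is a path from $A$ to an anchor that has only its first vertex in $A$. A link or leg is \emph{elementary} if no inner vertex is an anchor. The \emph{torso} is the graph on the anchors with one edge for each non-trivial elementary link.

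A \emph{unit} is a walk from $A$ to $A$ with no inner vertex in $A$ and with weight in $\Lambda$, given as a concatenation of at least two paths. Edges count with multiplicity. Its \emph{junctions} are the vertices at which consecutive paths are joined.

\begin{lemma}\label{anchors}
Every bridge has at most two neighbours in $G-A$. If all $U$-paths in $G-A$ have weight in a subgroup $\Delta$, then there is a map $\varphi$ from the anchors to $\Gamma/\Delta$, with $2\varphi=0$ and $\varphi|_U=0$, such that modulo $\Delta$:
\begin{enumerate}[\rm(i)]
\item every link from $u$ to $v$ has weight $\varphi(u)+\varphi(v)$;
\item for every leg $P$ ending in $v$, some $A$-$U$-path has weight $\gamma(P)+\varphi(v)$;
\item the weight of a unit whose junctions are anchors is the sum of the weights of two $A$-$U$-paths.
\end{enumerate}
\end{lemma}
\begin{proof}
A bridge with three neighbours would contain a vertex with a fan to the anchors, and such a vertex is an anchor.

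(i) We use the rerouting argument of \cite{Ulm}. The paths $F_1,F_2,F_3$ of a fan from $v$ to $U$ have pairwise sums zero, so they have a common weight $\varphi(v)$ with $2\varphi(v)=0$. Suppose some $v$-$U$-path $P$ has another weight, and choose it with the fewest edges outside the fan. Then $P$ meets each $F_i-v$. Let $u_i$ be the last vertex of $F_i$ on $P$, and say $P$ visits $u_1,u_2,u_3$ in this order. Follow $F_1$ backwards to $u_1$ and then $P$ to $u_2$. Continuing along either $P$ or $F_2$ gives a $U$-path, so $u_2P$ and $u_2F_2$ have the same weight. Now $Pu_2F_2$ contradicts the choice of $P$.

Hence, after shifting by $\varphi(v)$ at $v$, we may add $v$ to $U$. Repeating this for all anchors proves (i).

(ii) By (i) we may assume that $P$ is elementary and $v\notin U$. At most one path of a fan from $v$ enters the bridge containing the interior of $P$. Extend $P$ by another one. Finally, (iii) follows from (i) and (ii).
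\end{proof}

In particular, disjoint paths in the torso correspond to disjoint links.

\subsection{Walls and Linkages}
Fix a set $U$ in a graph $F$. The maximum number $r(Y)$ of disjoint $Y$-$U$-paths is the rank function of a matroid. The \emph{span} of $Y$ is the largest $R\supseteq Y$ with $r(R)=r(Y)$. It consists of all vertices separated from $U$ by some set of $r(Y)$ vertices, that set included. We also use the bound $4^p$ on the number of important separators of size at most $p$ \cite{CLL}. It implies:
\claim{important}{There is a set of at most $p4^p$ vertices that separates from $U$ every vertex of every minimal $Y$-$U$-separator of size at most $p$.}

The next lemma is linear in $q$, which is essential for us.

\begin{lemma}\label{fans}
For every $j$ there is a $c_j$ such that for every family $(T_i)$ of vertex sets in $F$ and every $q$, one of the following holds.
\begin{itemize}
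\item There are $jq$ disjoint paths to $U$, namely $j$ from each of $q$ of the $T_i$.
\item There is a set $Z$ with $|Z|\le c_jq$ such that, for all but at most $q$ indices $i$, the graph $F-Z$ has no $j$ disjoint $T_i$-$U$-paths.
\end{itemize}
\end{lemma}
\begin{proof}
Choose disjoint $j$-subsets of as many $T_i$ as possible so that their union $Y$ is independent. We may assume that fewer than $q$ indices are used. Each remaining set $T$ satisfies $r(Y\cup T)<r(Y)+j$.

Direct each edge both ways, and for each vertex $v$ add a vertex $v^*$ with a single arc to $v$. For sets $R$ avoiding $U$, let $N(R)$ be the set of out-neighbours outside $R$, and let $f(R)=|N(R)|$. The contribution of each vertex to $f$ is submodular, and $r(Y)=\min\{f(R):R\supseteq Y^*\}$. Call $R$ \emph{tight} if all its proper supersets have larger $f$. A \emph{minimizer for $(R,T)$} is a set $S\supseteq R\cup T^*$ with $f(S)$ minimum; put $e_R(T)=f(S)-f(R)$. The largest minimizer is tight. If $R\subseteq R'$ are tight and $S$ is a minimizer for $(R,T)$, then
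\begin{equation}\label{submod}
e_{R'}(T)\le f(S\cup R')-f(R')\le f(S)-f(S\cap R')\le e_R(T).
\end{equation}

Let $R_0$ be the largest minimizer for $(\emptyset,Y)$, so that $e_{R_0}(T)<j$ for all remaining $T$. To define $R_{t+1}$, start with $R=R_t$. As long as the largest minimizer for some $(R,T)$ contains a vertex of $N(R_t)\setminus R$, replace $R$ by it. There are at most $f(R_t)$ steps, so $f(R_{t+1})\le jf(R_t)$. Put $Z=N(R_0)\cup\dots\cup N(R_j)$.

For a remaining $T$, equality holds throughout (\ref{submod}) for some $R=R_t$ and $R'=R_{t+1}$ with $t<j$. Then $S\cap R'=R$, and $S\cup R'$ is a minimizer for $(R',T)$. Suppose $y\in S\cap N(R')$. Since the construction of $R'$ stopped, $y\notin N(R)$. So $y$ counts for $f(R')$ but for neither $f(S\cup R')$ nor $f(S\cap R')$, which makes the middle inequality strict. Hence $N(R')\subseteq N(S\cup R')$. The latter set separates $T$ from $U$ and has at most $e_{R'}(T)<j$ vertices outside $Z$.
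\end{proof}

We use \emph{walls}, their rows and columns, and \emph{subwalls} (on consecutive rows and columns) as in \cite{BU}. The \emph{branch vertices} are those of degree $3$, and \emph{subdivided edges} join them. The \emph{nails} are vertices of degree $2$, one in each subdivided edge of the top row. For a subwall in the interior of a wall they are branch vertices of the larger wall. Two routine facts follow by routing along rows and columns.
\begin{enumerate}[(W1)]
\item Let $V_0,\dots,V_t$ be subwalls of $W$ that are far from each other and from the boundary, with $V_0$ large, all in terms of $t$. Any set of at most $t$ nails of $W,V_1,\dots,V_t$ can be joined to any set of equally many nails of $V_0$ by disjoint paths in $W$ whose interiors avoid all $V_i$.
\item Let $|Z|\le z$, and let $V$ be a subwall of $W$ with nails $N$ that is large and far from the boundary in terms of $z$. All vertices of degree $3$ in $W-(V-N)$, except for a number bounded in terms of $z$, have a fan to $N$ in $W-(V-N)-Z$.
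\end{enumerate}

\subsection{Tangles}
A \emph{tangle} of order $t$ chooses a large side for each separation of order less than $t$ so that no three small sides cover the graph. A wall of size $n$ defines a tangle of order $n$, whose large sides are those containing a row. The tangle of a subwall is a truncation of it.

\begin{theorem}[Robertson, Seymour and Thomas \cite{RST}]\label{RST}
For every $n$ there is a $t\geq n$ such that every tangle of order $t$ has the tangle of a wall of size $n$ as a truncation.
\end{theorem}

\section{Wall Theorem}
Let $U\subseteq V(G)\setminus A$ and let $\Delta$ be a subgroup. The \emph{head} of an $A$-$U$-path is its initial elementary leg. If all $U$-paths in $G-A$ have weight in $\Delta$, then by Lemma~\ref{anchors} the head determines the weight of the path modulo $\Delta$. The argument for the first part of the next lemma is from \cite{Ulm}.

\begin{lemma}\label{reroute}
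Let $\cP$ be a set of internally disjoint $U$-paths in $G-A$, at most three at each vertex of $U$.
\begin{enumerate}[\rm(i)]
\item If $G-A$ has $q$ disjoint $U$-paths with weights outside $\Delta$, then it has $q$ such paths that meet at most $9q$ members of $\cP$.
\item If all $U$-paths in $G-A$ have weight in $\Delta$, then any $q$ disjoint $A$-$U$-paths can be rerouted, keeping their heads, to meet at most $6q$ members of $\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts choose the family $\cQ$ with the fewest edges outside $\bigcup\cP$.

(i) At most $6q$ members of $\cP$ contain an end of a path in $\cQ$. Follow each other member that meets $\cQ$ from one of its ends until it first does so. If there are more than $3q$ of them, then some $Q\in\cQ$ is reached in this way from two different vertices of $U$, at $w_1$ and $w_2$ in this order. Use these two subpaths to replace $Qw_1$, or $w_2Q$, or both. Each of the three new $U$-paths has fewer edges outside $\bigcup\cP$. The first two weights minus the third give $\gamma(Q)$, so one of them lies outside $\Delta$, a contradiction.

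(ii) At most $6q$ members contain the last vertex of a path in $\cQ$ or of its head. Any other member avoids all heads, since it could only cross a bridge through both neighbours of that bridge. If it met $\cQ$, we could reroute along it the first path that it meets.
\end{proof}

\begin{lemma}\label{legs}
Suppose all $U$-paths in $G-A$ have weight in $\Delta$. For every $q$ there are families $\cL_1,\dots,\cL_q$ of at most $h$ $A$-$U$-paths each, all disjoint, and a set $Z$ of size bounded in terms of $q$, such that the weight of every $A$-$U$-path in $G-Z$ lies in $\cl(\gamma(\cL_i)+\Delta)$ for all $i$.
\end{lemma}
Here $\gamma(\cL_i)$ is the set of weights of the paths in $\cL_i$.
\begin{proof}
Suppose $j$ paths have been chosen. Let $Y$ be the set of last vertices of their heads, and let $F$ be $G-A$ without the inner vertices of the heads. Let $Z$ consist of the ends of the heads, the neighbours of the bridges that the heads meet, and the set given by (\ref{important}) in $F$ for $p=j+1$. If $Z$ is not as desired, some path $P$ in $G-Z$ violates the condition for some $i$. Let its head end in $v$, and obtain $F'$ from $F$ by deleting the inner vertices of this head.

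We claim that $F'$ has $j+1$ disjoint paths from $Y\cup\{v\}$ to $U$. Otherwise there is a separator $S$ with $|S|\le j$, and $P$ meets it. A $Y$-$U$-path in $F$ that meets the new head contains $v$. So $S\cup\{v\}$ contains a minimal $Y$-$U$-separator of $F$. By (\ref{important}), $P$ avoids this separator, which therefore has fewer than $j$ vertices. This contradicts the existence of the old paths.

So we can add a path with the head of $P$ to $\cL_i$ and keep all old heads. This increases $\dim\cl(\gamma(\cL_i)+\Delta)$, and hence happens at most $h$ times for each $i$.
\end{proof}

A \emph{handle} of a wall is a path in $G-A$ that joins two nails and is otherwise disjoint from the wall. The overall plan of collecting handles is that of \cite{GHKKO,KY}, and the double use of Wollan's theorem is from \cite{Ulm}. Closed subgroups take the place of the finiteness of $\Gamma$.

\wallThm*

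\begin{proof}
All numbers of paths and of deleted vertices below are bounded in terms of $k$ and $h$. The sizes of the walls are chosen afterwards, each much larger than the next.

\emph{A zero wall.} For a subwall $V$, let $D(V)$ be the set of differences $\gamma(P)-\gamma(P')$, where $P,P'$ are paths in $V$ with the same two ends among the first three nails of $V$. By (W1), $D(V')\subseteq D(V)$ if $V'$ lies deep inside $V$. After descending at most $h$ times we find a subwall $V$, a number $\rho$ much smaller than its size, and a closed subgroup $\Delta_0$ with
\claim{switch}{$\cl\gen{D(V')}=\cl\gen{D(V)}=\Delta_0$ for all subwalls $V'$ of size $\rho$ deep inside $V$.}
Take a fan in $V$ to the three nails, with weights $g_1,g_2,g_3$, and attach to these nails pendant edges of weights $-g_1,-g_2,-g_3$. All paths between the new leaves have weight in $\Delta_0$. By Lemma~\ref{anchors} we can shift, by elements $g$ with $2g\in\Delta_0$, so that all paths between branch vertices or nails in a large interior subwall $W_0$ of $V$ have weight in $\Delta_0$. This preserves the weights of $A$-paths and units modulo $\Delta_0$. We use the shifted labels until the last paragraph.

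\emph{Handles.} A set of disjoint handles \emph{$q$-generates} $\Delta$ if, after removing any $q$ or fewer of them, the remaining weights generate $\Delta$ over $\Delta_0$. Let $q_0,q_1,\dots,q_h$ decrease sufficiently fast. Suppose we have a subwall $W_i$ of $W_0$ with handles $\cH_i$ that $q_i$-generate $\Delta_i$; at the start, $\cH_0=\emptyset$. Put $q=hq_{i+1}+1$ and let $p$ be large in terms of $q$. Apply Theorem~\ref{Wollan} in $G-A$, with the group $\Gamma/\Delta_i$, to the set $B$ of branch vertices of $W_i$.

Suppose there are $p$ disjoint $B$-paths with weights outside $\Delta_i$. By Lemma~\ref{reroute} we may assume that they meet at most $9p$ subdivided edges. Choose a subwall $W_{i+1}$, with nails $N$, far from these edges and from the boundary. It has $q$ disjoint handles with weights outside $\Delta_i$. Indeed, otherwise a set $X$ of at most $50q^4$ vertices meets all such handles. By (W2), one of the $p$ paths avoids $X$ and has fans from both ends to $N$ in $W_i-(W_{i+1}-N)-X$. These fans have weights in $\Delta_0$, so Lemma~\ref{anchors}(i) puts the weight of the path in $\Delta_i$, a contradiction.

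Extend $\cH_i$ to handles of $W_{i+1}$ by (W1). By Lemma~\ref{reroute} the $q$ new handles can be chosen to meet at most $9q$ old ones, which we discard. As long as removing at most $q_{i+1}$ new handles shrinks the group that the new handles generate over $\Delta_i$, remove them. Some new handle survives. The remaining old and new handles $q_{i+1}$-generate a closed subgroup $\Delta_{i+1}\supsetneq\Delta_i$.

Hence for some $i<h$ we get the other outcome: a set $Z_1$ of at most $50p^4$ vertices such that all $B$-paths in $G-A-Z_1$ have weight in $\Delta=\Delta_i$. We may assume that $q_i\ge|Z_1|+13hk$.

\emph{Legs.} Apply Lemma~\ref{legs} to $B$ in $G-Z_1$, with a number of families $\cL_j$ that is large in terms of $p$ and $k$, and let $Z_2$ be the resulting set. We are done with $W'=W_i$ and $Z=Z_1\cup Z_2$, unless $G-Z$ has a unit whose junctions are anchors. In that case Lemma~\ref{anchors}(iii) gives $a,b$ with $a+b\in\Lambda+\Delta$ that lie in $\cl(\gamma(\cL_j)+\Delta)$ for all $j$.

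By Lemma~\ref{reroute}, we may assume that the $\cL_j$ meet boundedly many subdivided edges. Choose a subwall $W^*$ of $W_i$, with nails $N^*$, far from these edges, from $Z_1$ and from the boundary. Apply Lemma~\ref{legs} to $N^*$ in $G-Z_1-(W^*-N^*)$ to get families $\cL_1^*,\dots,\cL^*_{2k}$ and a set $Z_3$. By (W2), some $\cL_j$ avoids $Z_3$ and has fans from all its last vertices to $N^*$ in $W_i-(W^*-N^*)-Z_1-Z_3$. By Lemma~\ref{anchors}(ii), the weights of $\cL_j$, and hence $a$ and $b$, lie in every $\cl(\gamma(\cL^*_l)+\Delta)$. So each of the $k$ sets $\gamma(\cL^*_{2l-1})+\gamma(\cL^*_{2l})+\Delta$ meets $\Lambda$. This gives $k$ pairs of $A$-$N^*$-paths, all disjoint, each pair of total weight in $\Lambda+\Delta$.

Extend $\cH_i$ to handles of $W^*$ and discard those that meet $Z_1$. By Lemma~\ref{reroute}, discarding $12hk$ more makes the handles disjoint from the $k$ pairs. The rest $hk$-generate $\Delta$. By Lemma~\ref{sums} we can give each pair at most $h$ handles of its own so that the total weight lies in $\Lambda+\Delta_0$.

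\emph{Routing.} Give each pair also $h$ subwalls of $W^*$ of size $\rho$, all far apart. By (\ref{switch}) and Lemma~\ref{sums}, we can choose in each of them two paths between the same two nails so that the subset sums of the $h$ differences have closure $\Delta_0$. Assign the first of the two paths to the pair. By (W1), extend everything to the nails of a further subwall $V_0$ of $W^*$.

Each pair now owns two paths from $A$ and some handles of $V_0$. Repeatedly join two of its free ends that belong to different pieces and are consecutive among its free ends on the top row. Join the two pieces from $A$ last. Realize each join by two columns and a private row of $V_0$, using lower rows for later joins. This gives an $A$-path for each pair, and no vertex lies in three of these paths. Their weights lie in $\Lambda+\Delta_0$, also in the original labelling. Switching to the second path in suitable subwalls of size $\rho$ makes each of them allowable.
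\end{proof}

\section{Necessity of Theorem~\ref{main}}
We recall the examples of Kwon and Yoo \cite{KY}. Take an $n\times n$ grid, in which all labels are $0$ unless stated otherwise.

If $a,b,g$ violate (EP1), label the top row with $g$. Attach a leaf in $A$ to every vertex on the left by an edge of weight $a$, and to every vertex on the right by an edge of weight $b$. Every allowable path runs from left to right and uses the top row.

If $a,b,g$ violate (EP2), attach only the leaves on the left. Label the top row with $b$ and the bottom row with $g$. Every allowable path uses both of these rows.

In either case no two allowable paths are disjoint, by planarity. But for large $n$, any $n/10$ vertices are avoided by a path of the described form that uses exactly one edge of each labelled row, and this path is allowable.

\section{Sufficiency of Theorem~\ref{main}}
Throughout this section $k\geq1$. A \emph{$Z$-region} is a subset of $V(G)\setminus(A\cup Z)$ with at most two neighbours outside $A\cup Z$; only these count as its neighbours. A set $U\subseteq V(G)\setminus A$ is \emph{$(c,k)$-robust} if, for every $Z$ and every family of disjoint $Z$-regions, one can omit at most $k$ regions so that the others contain at most $c(|Z|+k)$ vertices of $U$ in total. In that case
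\claim{few}{at most $(c+1)(|Z|+k)$ disjoint $Z$-regions can meet $U$.}
A unit is \emph{small} if it is composed of at most four distinct paths, which may be repeated and reversed. It then has at most four junctions. A set of disjoint small units is \emph{$(c,k)$-robust} if the set of all their junctions is.

\subsection{Constructing allowable $A$-paths}
A \emph{system with $r$ rounds} consists of a set $\cS$ of disjoint small units and a set $\cM$ of disjoint trees in $G-A$. Each $s\in\cS$ comes with $r$ fans in $G-A$ and a \emph{list} $M_1(s),\dots,M_w(s)$ of trees in $\cM$, where $w=3r+1$. We require the following.
\begin{itemize}
\item The vertices of $s-A$ lie in $M_1(s)$.
\item The $i$th fan starts at a junction of $s$, and its paths end in $M_{3i-1}(s)$, $M_{3i}(s)$ and $M_{3i+1}(s)$. These three trees may coincide, but they differ from all earlier entries of the list.
\item The \emph{body} of $s$, the union of $s-A$ and its fans, has all its vertices in trees listed by $s$. Every vertex lies in at most $w$ bodies.
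\end{itemize}

\begin{lemma}\label{system}
For all $c,r$ and $\delta>0$ there is an $\ell$ with the following property. Every $(c,k)$-robust set of $n\ge\ell k$ units gives rise to a system with $4r$ rounds in which $|\cS|\ge n/\ell$, $|\cM|\le\delta|\cS|$, each junction starts at least $r$ fans, and each tree occurs in at most $\ell$ lists.
\end{lemma}
\begin{proof}
By repeatedly cutting off a minimal rooted subtree with $d$ marks, we see:
\claim{split}{A tree of maximum degree $b$ with at least $d$ marked vertices can be partitioned into subtrees with between $d$ and $(b+1)d$ marks each.}
Let $d$ be a power of $2$ that is large in terms of $c,r,\delta$. All degrees of trees will be bounded in terms of $c,r,d$, and $n/k$ is as large as we like in terms of these.

\emph{Merging.} We first find disjoint trees that contain $d$ units each, in the sense of the first requirement. Start with a spanning tree of each $s-A$. Given $q$ trees with $j$ units each, pick one junction in each. By (\ref{few}) and Gallai's theorem, a constant fraction of these junctions are ends of disjoint paths in $G-A$ between them. Orient each path and shorten it to a path from its initial tree, the \emph{source}, to another tree, the \emph{target}, with interior outside all trees. A random bipartition of the trees lets us keep a quarter of the paths so that no source is a target.

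A target that receives one path is merged with its source. A target that receives more is split by (\ref{split}) into subtrees receiving at least two, but boundedly many, paths. Each subtree is merged with its sources, and the units of the split target are dropped. We get a constant fraction of $q$ trees and keep $2j$ units in each. In the end we have $n_0$ units in $n_0/d$ trees, where $n/n_0$ is bounded in terms of $c$ and $d$.

\emph{Adding a round.} Suppose we have a system with lists of length $w$, and fix a junction $v_s$ of each unit $s$. We add a round of fans at the $v_s$. It will add at most $n_0/d$ trees and keep a fraction of the units that is \emph{independent of $d$}. Doing this $4r$ times proves the lemma.

Declare each tree active with probability $1/2$, and keep the units for which $M_1(s)$ is the only active entry. For some choice, a set of $n'$ units remains that is a fraction of at least $2^{-w}$. If $Z$ separates in $G-A$ all $v_s$ in different trees, then robustness gives $n'\le|Z|+c(|Z|+k)+dk$. So by Mader's theorem there are $\varepsilon n'$ disjoint paths in $G-A$ between vertices $v_s$ in different trees, where $\varepsilon>0$ depends only on $c$. Colour the active trees red and blue so that half of these paths join different colours. Let $B$ be the vertex set of the blue trees.

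Apply Lemma~\ref{fans} in $G-A$, with $j=3$ and target $B$, to the neighbourhoods of the red $v_s$. In its second outcome, all but $q+|Z|$ red $v_s$ lie in bridges of $G-Z$ with respect to $B$. By (\ref{few}), this implies
\[\varepsilon n'/2\le q+|Z|+2(c+1)(|Z|+k),\]
which fails if $q$ is a small constant fraction of $n'$. So $q$ red vertices $v_s$ have fans to $B$ that are disjoint once their first vertices are removed. Keep only these units.

No blue tree is listed by such an $s$. Stop each path of its fan at the first vertex in a tree not listed by $s$. Attach each maximal subpath outside all trees to the tree containing the preceding vertex. Let $d'$ be a large constant, and use (\ref{split}) to split every tree that contains at least $d'$ ends of the new fans. At most $3n_0/d'$ trees are split, into at most $3n_0/d'$ parts. Discard the units that list a split tree. Each tree is in boundedly many lists, so for large $d'$ we lose at most half of the units and add at most $n_0/d$ trees. Finally, append to each list the trees containing the three new ends. Each tree is again in boundedly many lists.
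\end{proof}

\begin{lemma}\label{units}
For every $c$ there is a $c'$ such that if $G$ has a $(c,k)$-robust set of $c'k$ units, then $\nu>k$.
\end{lemma}
\begin{proof}
Let $t$ be given by Theorem~\ref{RST} for the wall size $n(m,\omega,1)$. Put $r=3t+7$ and $w=12r+1$. Choose $\sigma'$, then $\sigma$, then $1/\delta$ sufficiently large, and apply Lemma~\ref{system}. We show:
\claim{local}{Every $\cS'\subseteq\cS$ with $|\cS'|\ge|\cS|/2$ contains boundedly many units which, together with their bodies and listed trees, contain an allowable path.}
Only boundedly many units list one of these trees. Discarding them and repeating gives a constant fraction of $|\cS|$ disjoint allowable paths, which proves the lemma.

We first make $\cS'$ homogeneous, as in the delta-system method \cite{Fur}. For $x\in[w]$, an \emph{$x$-group} is a set of units on which $M_x$ is constant and each $M_y$ is constant or injective. Any $\sigma^{2^w}$ units with the same $x$th entry contain an $x$-group of size $\sigma$. Since $\delta$ is small, for each $x$ we can partition all but $|\cS'|/(2w)$ units of $\cS'$ into such groups. Hence there are sets $J_x\ni x$ and $2^{-w^2-1}|\cS'|$ units whose $x$-group is constant exactly on $J_x$, for every $x$. Keep only these units. Then repeatedly delete all units of a group that has fewer than $\sigma'$ units left. This deletes at most $w\sigma'|\cS'|/\sigma$ units. So a non-empty set $\cS''$ remains, which for each $x$ is partitioned into $x$-groups of size at least $\sigma'$.

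\medskip
\emph{Case 1: there are $I\subseteq[w]$ with $|I|\le6$ and an index $y\in\bigcap_{x\notin I}J_x$.}
Consider the at most $\ell$ units of $\cS''$ with one given $y$th entry. For each $x\notin I$ they form a union of $x$-groups. Let $G'$ be the union of these units, their bodies and their trees.
\claim{reach}{Let $v$ be a junction of such a unit $s$. Let $Y\not\ni v$ be a set of at most $3t$ vertices, at most two of them in the body of $s$. Then the component of $v$ in $G'-A-Y$ contains at least $\sigma'-3tw$ bodies.}
Indeed, one of the $r$ fans at $v$ has its three indices outside $I$ and its three trees disjoint from $Y$. One of its paths avoids $Y$ and ends in some $M_x(s)$. This tree meets all bodies of the $x$-group of $s$, and at most $3tw$ of them meet $Y$.

Let $R$ be a minimal vertex set in $G'-A$ that contains a body and has a neighbourhood $N(R)$ of size at most $2t$. By (\ref{reach}), $R$ contains at least $\sigma'-3tw$ bodies. Let $(C,D)$ be a separation of $G'-A$ of order less than $t$, where, say, $C-D$ contains at most $t$ vertices of $N(R)$. Then $R\cap(C-D)$ has at most $2t$ neighbours. So by minimality, the bodies in $R$ that avoid $C\cap D$ all lie on the same side. Call that side large. This defines a tangle, since some body in $R$ avoids any three separators.

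Apply Theorems~\ref{RST} and~\ref{wall} to $G'$. If there is no allowable path, we get $W'$ and $Z$ with $|Z|+2<t$. Take a unit that avoids $Z$ and whose body lies in $R\setminus Z$. Let $v$ be one of its junctions and let $Y$ be any set of at most two other vertices. By (\ref{reach}) for $Y\cup Z\cup N(R)$, the component of $v$ in $G'-A-Z-Y$ contains a body in $R$. So it is on the large side and contains a branch vertex of $W'$. Thus all junctions of this unit are anchors, a contradiction.

\medskip
\emph{Case 2: $\bigcap_{x\notin I}J_x=\emptyset$ whenever $|I|\le6$.}
A \emph{pattern} is a tree with edge labels in $[w]$. Define a random map $f$ from its nodes to $\cS''$: map one node uniformly, and along an edge labelled $x$ move to a uniformly random unit of the same $x$-group. The transition probabilities are symmetric, so the starting node does not matter.

Call $f$ \emph{generic} if for all nodes $p\ne q$ we have $f(p)\ne f(q)$, and $f(q)$ lists $M_y(f(p))$ only if $y\in J_x$ for every label $x$ between $p$ and $q$. Each of these conditions fails with probability at most $w/\sigma'$. Let $X(p)$ be the union of the body and the trees of $f(p)$. It is connected, and it meets $X(q)$ if $q$ is adjacent to $p$. For generic $f$:
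\claim{far}{$X(p)$ and $X(q)$ are disjoint if all but at most six indices occur as labels between $p$ and $q$.}

A \emph{sweep} is a path labelled $1,2,\dots,w$. The \emph{base pattern} consists of paths, called \emph{arms}, from a common node $o$. For each word $\pi\in[w]^w$ there are $2w+5$ arms that consist of a path labelled $\pi$ followed by three sweeps. We consider patterns obtained from it by attaching trees to the last nodes $o_i$ of the arms. For generic $f$ define the following graphs.
\begin{itemize}
\item $H_0$ is the union of $s=f(o)$ and all $X(p)$ from $o$ up to the ends of the first sweeps.
\item $H_i$, for an arm $i$, is the union of $f(p)$ and $X(p)$ over all $p$ in its third sweep or beyond $o_i$.
\item $Q_i$ is an $H_0$-$H_i$-path in the union of the $X(p)$ over the second sweep of arm $i$. Its end $u_i$ in $H_i$ is a \emph{port}.
\end{itemize}
Let $H=H_0\cup\bigcup_iQ_i$. By (\ref{far}), the $H_i$ are disjoint, $H_i$ meets $H$ only in $u_i$, and $u_i$ is a leaf of $H$. We choose the $Q_i$ depending only on the values of $f$ on the base pattern.
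\claim{ports}{The junctions of $s$ are anchors of $H$ with respect to the ports.}
To see this, let $v$ be a junction and $Y$ a set of at most two other vertices. Let $I$ be the set of the at most six indices $y$ for which $M_y(s)$ meets $Y$. Some path of a fan at $v$ avoids $Y$ and ends in $M_x(s)$ with $x\notin I$. Let $\pi$ start with $x$ and use exactly the indices outside $I$. Follow an arm with word $\pi$ through its bodies, crossing an edge labelled $x'$ by means of the common tree $M_{x'}$. By genericity this tree is either $M_{x'}(s)$, which avoids $Y$, or is listed on no other arm. So $Y$ blocks at most $2w+2$ arms before the end of $\pi$. From there to the ports these arms are disjoint by (\ref{far}), and $Y$ blocks at most two more. This proves (\ref{ports}).

Let $S_i$ be the closure of the set of weights of the $u_i$-$A$-paths in $H_i$. Define $S_i'$ in the same way for the paths in $H\cup\bigcup_{j\ne i}H_j$, where $j$ ranges over arms.
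\claim{reflect}{For some pattern of bounded size and some generic $f$, we have $\dim S_i'\le\dim S_i$ for all arms $i$.}
Suppose not. Assume that for some pattern, with probability $\eta>0$, the map $f$ is generic, has a fixed vector $(\dim S_j)_j$, and satisfies $\dim S'_i>\dim S_i$ for a fixed $i$. Glue two copies of the pattern at $o_i$. Given $f(o_i)$ they are independent, so by Cauchy-Schwarz both have this property with probability at least $\eta^2$. With probability at least $\eta^2/2$ the whole map is also generic.

Regard the second copy as part of $H_i$ of the first. The two ports $u_i$ are joined by a path through the two third sweeps. By (\ref{far}), it can be continued by any path that defines $S_i'$ in the second copy. So $\dim S_i$ increases, and the other $\dim S_j$ are unchanged. By pigeonhole we may again fix the vector and an index, and repeat. The number of steps is at most $h$ times the number of arms, so $\sigma'$ can be chosen large enough for all of them. This contradiction proves (\ref{reflect}).

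Take $f$ as in (\ref{reflect}). If a $u_i$-$u_j$-path in $H-A$ has weight $g$, then $S_j+g\subseteq S_i'$. So all the dimensions are equal, and $S_j+g=S_i'$. Take a fan in $H-A$ to three ports, say $u_1,u_2,u_3$, with weights $-g_1,-g_2,-g_3$. It follows that $S=S_i-g_i$ is the same for $i=1,2,3$, and that $S_i'=S-g_i$. For any other arm write $S_j=S+g_j$. A $u_1$-$u_j$-path, read in both directions, shows that $S_j'=S-g_j$ as well. Hence every $u_i$-$u_j$-path in $H-A$ has weight $-g_i-g_j$ modulo the stabilizer $\Delta$ of $S$.

Add $g_i$ to the edge of $H$ at $u_i$, for each $i$. By (\ref{ports}) and Lemma~\ref{anchors}(iii), there are two paths in $H$ from $A$ to ports whose new weights $a,b$ satisfy $\gamma(s)\in a+b+\Delta$. If the second ends in $u_j$, then $b-g_j\in S_j'$, so $b\in S$. Let the first end in $u_i$, and extend it to $A$ through $H_i$ in all possible ways. The weights of the resulting $A$-paths have closure $(a-g_i)+S_i=a+S$, which contains $\gamma(s)\in\Lambda$. So one of them is allowable, and (\ref{local}) follows.
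\end{proof}

\subsection{Finding units}
Assume that $\nu\le k$, and fix a $(7,k)$-robust set $U$. Anchors now refer to $U$. We have to search for several kinds of units, and do so with one lemma.

A \emph{problem} on $G-Z_0$ consists of a labelling of the torso of $G-Z_0$ by a group in which $2x=0$ for all $x$, and a set of \emph{terminals}. A terminal is a leg or link of $G-Z_0$ with a label in that group and a distinguished end outside $A$, its \emph{root}. A \emph{connection} consists of two terminals, possibly equal, and a sequence of links that forms a walk between their roots. Its label is the sum of the labels of both terminals and of the walk. We require:
\begin{enumerate}[(P1)]
\item From the paths of any non-zero connection one can compose a unit.
\item Suppose a terminal is cut into subpaths at anchors. Then either one of the subpaths is a terminal whose connection to the old terminal, along the old path, is zero; or the old terminal is a leg, and a unit can be composed from its first subpath and the remainder.
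\end{enumerate}
For $G'\subseteq G-Z_0$, let $T(G')$ be the labelled torso of $G'$ together with a new \emph{leaf} for each terminal that is an elementary leg or link of $G'$. The leaf is joined to the root by an edge carrying the label of the terminal.

\begin{lemma}\label{search}
Given a bounded number of problems on $G-Z_0$, there are sets $Z_0\subseteq Z_1\subseteq Z$ with $|Z|\le|Z_0|+O(k)$ such that $Z\setminus Z_1$ consists of anchors of $G-Z_1$ and, for each problem, $T(G-Z_1)-Z$ has no non-zero path between leaves.
\end{lemma}
\begin{proof}
Let $q$ be a large constant times $k$. Spans refer to paths to $U$ in $G-A-Z_0$. We choose two terminals per step. After $j$ steps we have a span $R_j$, cut off from $U$ by a set $S_j$ of size $r(R_j)=O(j)$. For each problem, its chosen terminals are paired into non-zero connections by disjoint links of $G-Z_0$. We start with the span of $\emptyset$, and stop when some problem has $q$ pairs.

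Let $Z_1$ consist of $Z_0$, $S_j$ and the vertices of $A$ on chosen terminals. If no problem has $q$ disjoint non-zero paths between leaves of $T(G-Z_1)$, then Theorem~\ref{CGG} gives $Z$; we replace leaves by their roots. Otherwise take a problem that does. Apply Lemma~\ref{two}(i) to the torso of $G-Z_0$, with leaves for its chosen terminals and for those that are elementary in $G-Z_1$. We gain one pair by choosing just two of the latter and changing the links.

For each end of the two new terminals outside $A\cup U$, choose a fan to $U$ in $G-A-Z_1$. Let $R_{j+1}$ be the span of $R_j$, the vertices of the new terminals outside $A$, and the three second vertices of each fan. The interior of each new terminal lies in a bridge of $G-Z_1$, so the rank grows by at most $16$. Stop each path of a fan at the first vertex of $S_{j+1}$ after its start. Apart from vertices of $A$, the new terminals and the shortened fans lie in $R_{j+1}\setminus R_j$.

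Suppose that some problem reaches $q$ pairs. We derive a contradiction. For each $j$ there are $|S_j|$ disjoint paths from $S_j$ to $U$. Stop them at $S_{j+1}$, unless $j$ is the last index, and concatenate them over all $j$. This gives a single set of disjoint paths to $U$. Let $H$ be the union of these paths, the shortened fans, the chosen terminals and the $q$ links. It has bounded maximum degree, and all ends of chosen terminals outside $A$ are anchors of $H$. Terminals from different steps are disjoint. We claim:
\claim{many}{$H$ contains a constant fraction of $q$ disjoint small units whose junctions are anchors of $H$.}

Cut the $2q$ terminals at the anchors of $H$ and apply (P2). If its second alternative occurs in half of the pairs, we get $q/4$ units from different steps. Otherwise we get $q/2$ non-zero walks between leaves of $T(H)$. Keep only these leaves. Each vertex lies on at most three of the walks.

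If there are $q/50$ disjoint non-zero paths between leaves, take them. Otherwise delete at most $q/25$ vertices that meet all such paths, and apply Lemma~\ref{two}(ii). At least $q/3$ walks survive. Each of them visits a vertex $v$ of the core that is the neighbour of a component $D$ outside the core such that $D+v$ contains a non-zero cycle. By Menger's theorem, there are $q/9$ disjoint paths in the core from leaves to such vertices. Extend each to its cycle, around it, and back. This is a non-zero connection of a terminal to itself that uses at most three distinct links.

In both cases we have non-zero connections that are disjoint in $T(H)$. A link of $H$ that enters a bridge contains both neighbours of that bridge. So two of the connections can meet in $H$ only if they contain terminals from the same step, or if the end of a terminal other than its root lies on the other connection. Each terminal causes at most two such conflicts. Hence a constant fraction of the connections are disjoint, and (P1) gives (\ref{many}).

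It remains to check that these units are robust. A root lies outside the span of the roots of earlier steps. So the roots form two independent sets, each of which has disjoint paths to $U$. From each junction, go through its connection and the original terminal to a root, and then to $U$. Every vertex lies on boundedly many of these routes.

Now take disjoint $Y$-regions, for some set $Y$, and omit $k$ of them as given by the robustness of $U$. A region that contains a junction but no vertex of $U$ contains an $H$-neighbour of $Y$, because the junction has a fan in $H$. So only $O(|Y|+k)$ of the remaining regions contain junctions. The route of each such junction meets $Y$, a neighbour of one of these regions, or a vertex of $U$ inside them. Hence there are $O(|Y|+k)$ such junctions. The constant does not depend on $q$, so Lemma~\ref{units} gives $\nu>k$, a contradiction.
\end{proof}

\begin{lemma}\label{core}
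Assume {\rm(EP1)} and {\rm(EP2)}. There is a set $Z$ of size $O(k)$ such that no allowable path in $G-Z$ contains an anchor of $G-Z$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{search} three times, each time enlarging $Z$. The class of a leg is the class of its weight, if it has one. For a class $C=C_a$ write $K_C=K_a$. The \emph{component of a leg} is the component of $G-A-Z$ in which it ends.

For the first application, label the torso with $0\in\Z_2$. In one problem, every leg of weight $a$ with $2a\in\Lambda$ is a terminal with either label. Traversed twice, such a leg is a unit. Further, there is a problem for each class $C$. Its terminals are the legs of class $C$, with label $0$, and the links whose weight $g$ satisfies $2g\notin K_C$, with label $1$ and either root.

In a non-zero connection, the walk from the leg to one of the two ends of the link terminal has a weight $g$ with $2g\notin K_C$. By Lemma~\ref{classes}(iii), going back and forth along it gives a unit. So (P1) holds. For links, (P2) is clear. Let a leg of class $C$ be cut into a first part of weight $a$ and a remainder of weight $g$. If $a$ is not of class $C$, then $2a\in\Lambda$ or $2g\notin K_a$, and again we have a unit. Every leg or link of $G-Z$ splits into elementary ones of $G-Z_1$, so Lemma~\ref{search} yields:
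\claim{one}{Every leg of $G-Z$ has a class $C$, and every link in its component has a weight $g$ with $2g\in K_C$.}

For the second application there is a problem for each class $C=C_a$, with the group $\{g:2g\in K_C\}/K_C$. Links in components of legs of class $C$ are labelled by their weight, and all others by $0$. The terminals are the legs $P$ of class $C$, with label $\gamma(P)-a$. Lemma~\ref{classes}(v) gives (P1), and (\ref{one}) gives (P2).

Apply Lemma~\ref{two}(ii) to $T(G-Z_1)-Z$. The components outside the core, together with their adjacent bridges, are disjoint $Z$-regions. By (\ref{few}), only $O(k)$ of them meet $U$. Add their neighbours in the core to $Z$, taking the root in place of a leaf. No fan can pass through a single vertex, so now all anchors in the component of a leg of class $C$ lie in the core. The function $\psi$ shows:
\claim{twoc}{In the component of a leg of class $C$, every closed walk of links has weight in $K_C$. Every walk consisting of two legs of class $C$ joined by links has weight in $C$.}

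For the third application, fix an anchor $o$ in each component of a leg, and let $K$ be the intersection of the $K_C$ over the classes of its legs. The \emph{value} of a leg is its weight plus the weight of a link from its end to $o$, modulo $K$. By (\ref{one}) and (\ref{twoc}), the value is well defined and does not change when the leg is shortened. Moreover, a walk consisting of two legs joined by links has weight equal to the sum of their values.

The values of the legs of class $C$ in a component lie in one coset of $K_C$. So by Lemma~\ref{classes}(ii), each component has at most $\omega^2$ values. Number them. By Lemma~\ref{classes}(iv), the sum of two values lies in $\Lambda$ or misses it, and twice a value misses it. For $i<j$, define a problem with torso labels $0\in\Z_2$. In each component where the sum of the $i$th and $j$th values lies in $\Lambda$, the legs with these values are terminals, with labels $0$ and $1$ respectively. Both (P1) and (P2) hold.

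An allowable path through an anchor of the final graph $G-Z$ would give a non-zero path between leaves of $T(G-Z_1)-Z$ in one of these problems. So there is none.
\end{proof}

\subsection{Proof}
We still need a robust set $U$. Call $X\subseteq V(G)\setminus A$ \emph{$k$-spread} if, for every $Z$ and every family of disjoint $Z$-regions, one can omit at most $k$ regions so that the others satisfy
\[\sum_R(|X\cap R|-4)\le2|Z|+2k.\]

\begin{proposition}\label{spread}
Assume {\rm(EP1)} and {\rm(EP2)}. If $\nu\le k$ and $X$ is $k$-spread, then there is a set $Z$ of size $O(k)$ such that no allowable path in $G-Z$ meets a component of $G-A-Z$ that contains a vertex of $X$.
\end{proposition}
\begin{proof}
Let $U$ be a largest set whose vertices have $15$ paths each to $X$ in $G-A$, such that all $15|U|$ last vertices are distinct and every vertex is a non-initial vertex of at most five of the paths.

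Then $U$ is $(7,k)$-robust. Indeed, at most $5|Z|$ vertices of $U\setminus Z$ have a path that meets $Z$. A $Z$-region that contains $j\ge1$ other vertices of $U$ contains at least $15j-10\ge j+4$ vertices of $X$. Now use that $X$ is $k$-spread for the family of these regions.

Take $Z$ from Lemma~\ref{core} and a maximal set of disjoint allowable paths in $G-Z$. Add to $Z$ their ends and the neighbours of the bridges containing their interiors. Let $F$ be the union of these bridges. It is a union of components of $G-A-Z$, it avoids $U$, and it contains the interior of every allowable path of $G-Z$.

There are no $6|Z|+1$ vertices with paths as above inside $F$. Otherwise they could replace the vertices of $U$ whose paths meet $Z$, of which there are at most $6|Z|$. Replace each vertex of $F$ by five copies, where copies of adjacent vertices are adjacent. For each $x\in X\cap V(F)$, add a target vertex adjacent to the copies of $x$. Apply Lemma~\ref{fans} with $j=15$ and $q=6|Z|+1$ to the neighbourhoods of one copy of each vertex. The second outcome must occur. Add to $Z$ the originals of the deleted and the exceptional vertices. A separator of size $14$ contains all copies of at most two vertices. So every vertex of $F-Z$ now lies in a connected $Z$-region with at most $14$ vertices of $X$. Call such a region \emph{light}.

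As long as possible, choose a $Z$-region in $F$, disjoint from those chosen before, with between $15$ and $28$ vertices of $X$, and add its neighbours to $Z$. As $X$ is $k$-spread, the number $j$ of steps satisfies $11(j-k)\le 4j+O(k)$. So $j=O(k)$. Add also the vertices of $X$ in these regions to $Z$. Now no $Z$-region in $F$ has between $15$ and $28$ vertices of $X$.

Let $R$ be a maximal light region in $F$, and suppose it has a neighbour $v$. Let $R'$ be a light region containing $v$. By maximality $R\not\subseteq R'$, so $R$ contains a neighbour of $R'$. Then $R\cup R'$ has at most two neighbours and at most $28$ vertices of $X$. So it is light, a contradiction. Thus every component of $F-Z$ is light. Finally, take once more a maximal set of disjoint allowable paths in $G-Z$. Add to $Z$ their ends and the vertices of $X$ in their components.
\end{proof}

\mainThm*

\begin{proof}
We have seen that the conditions are necessary, so assume that they hold and that $\nu\ge1$. Let $\tau^*$ be the minimum size of a fractional hitting set. By duality it is also the maximum size of a fractional packing of allowable paths. We apply Proposition~\ref{spread} twice.

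First we show that $\tau=O(\tau^*)$. Delete the at most $4\tau^*$ vertices of $A$ that have value at least $1/4$ in an optimal fractional hitting set. The interior of every remaining allowable path has value more than $1/2$. So at most $k=\lceil2\tau^*\rceil$ of these paths have disjoint interiors. Let $X$ be a smallest hitting set of the remaining graph that avoids $A$.

Given disjoint $Z$-regions, omit the at most $k$ that contain the interior of an allowable path. Replacing the vertices of $X$ in the other regions by $Z\setminus A$ and the neighbours of these regions gives another hitting set. So $\sum_R(|X\cap R|-2)\le|Z|$, and $X$ is $k$-spread. Since $X$ meets every allowable path, the set given by Proposition~\ref{spread} is a hitting set.

Next we show that $\tau^*=O(\nu)$, by grouping the mass of an optimal fractional packing along paths, much as in \cite{CKS}. Take $\nu$ disjoint allowable paths $P_i$. The paths of the packing that contain an end of some $P_i$ have mass at most $2\nu$. Charge every other path to one of its vertices in the interior of some $P_i$. Partition the interior of each $P_i$ into \emph{segments} with charge between $1$ and $2$, and one remainder with charge less than $1$. Let $X$ contain one vertex of each segment.

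Given disjoint $Z$-regions, take a maximal set of disjoint allowable paths each of which has its non-empty interior in a single region. Omit their at most $\nu$ regions, and let $j$ regions remain. Let $Y$ consist of $Z$ and the neighbours of these $j$ regions. At most $|Y|$ segments meet $Y$. Any other segment with its vertex of $X$ in one of the $j$ regions lies inside that region. Each path charged to it meets $Y$ or an end of a path in the maximal set. Hence
\[\sum_R|X\cap R|\le2|Y|+2\nu\le2|Z|+4j+2\nu,\]
and $X$ is $\nu$-spread.

Let $Z$ be given by Proposition~\ref{spread}. The segments that meet $Z$ have total charge at most $2|Z|$, and every path charged to another segment meets $Z$. So $\tau^*\le3\nu+3|Z|=O(\nu)$.
\end{proof}

\section{Conclusion}
We now deduce the remaining statements of the introduction.

\begin{proof}[Proof of Corollary~\ref{cor}]
If the $A$-paths of a fixed weight have the \EPP, then $\Gamma$ is finite \cite{TY,Ulm}, and Theorem~\ref{main} applies with $m=1$. The lengths listed have the property by \cite{BU,TY,Ulm}. For non-zero paths take $m=\omega=1$. Here (EP1) and (EP2) hold because every coset with two elements meets $\Lambda$.
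\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
We use induction on $k$ and the tangle argument of \cite{BU}. After deleting at most $2k$ vertices, we may assume that no allowable path is a single edge. Let $t$ be given by Theorem~\ref{RST} for $n(m,\omega,k)$. Suppose that there is no half-integral packing of size $k$, but $\tau>2f(k-1)+3t+4$.

Let $(C,D)$ be a separation of $G-A$ of order less than $t$. Some allowable path has its interior in $C-D$ or in $D-C$. If both occur, apply induction to each side together with $A$, without the ends of a path on the other side. This gives $\tau\le2f(k-1)+t+4$. So only one side occurs, and we call it large. This is a tangle, as no three separators form a hitting set.

Theorems~\ref{RST} and~\ref{wall} give $W'$ and $Z$ with $|Z|+2<t$. Take an allowable path in $G-Z$. It contains no anchor, since otherwise it would be a unit with this anchor as its only junction. So its interior lies in a bridge, which $Z$ and two more vertices separate from the branch vertices of $W'$. The path therefore lies on a small side, a contradiction.
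\end{proof}

Two quantitative questions remain. The constant in Theorem~\ref{main} is computable but very large. For zero $A$-paths it has to grow with $|\Gamma|$ \cite{TY}, and we do not know whether $O(|\Gamma|k)$ vertices suffice whenever the \EPP\ holds. Also, when (EP1) or (EP2) fails, our function in Theorem~\ref{half} is far from linear, and we do not know whether a linear one exists.

\end{document}
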